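\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\St}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{UNIQUENESS AND MONOTONICITY FOR RAPIDLY ROTATING STARS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study axisymmetric equilibria of the Euler-Poisson system whose density decreases away from the axis and from the equatorial plane. Degree theory produces connected sets of rotating stars, but it cannot tell whether they fold or branch. Under uniform rotation we prove that every such equilibrium is nondegenerate, however fast it spins, if the polytropic exponent satisfies $5/3\le\gamma\le2$ or if the star is a white dwarf of small central density. Consequently the stars with a given column density along the axis that are connected to the spherical one form a single curve. It is parametrized by the angular velocity, the mass increases strictly along it, and it ends at equatorial break-up. For $\gamma=2$ we also prove a global uniqueness theorem for an arbitrary rotation law. The main tool is an identity that reduces these questions to an inequality on the axis of rotation.
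\end{abstract}

\maketitle

\section{Introduction}
A star that is spun up flattens, until at its equator the centrifugal force cancels gravity. Since the work of Jeans \cite{Je} and the computations of James \cite{Ja}, astrophysicists have spoken of \emph{the} sequence of equilibria that leads from the sphere to this break-up. That language presumes a uniqueness theorem. In this paper we prove one.

Write $x=(x_1,x_2,z)$ and $r=\sqrt{x_1^2+x_2^2}$. In suitable units, a gas of density $\rho$ and angular velocity $\omega(r)$ is in equilibrium if
\begin{equation}\label{EP}
\rho=f(u)\ \text{ in } D=\{\rho>0\},\qquad u=U+\int_0^r s\,\omega^2(s)\,ds+\alpha,\qquad U=G*\rho.
\end{equation}
Here $G=1/(4\pi|x|)$, $\alpha$ is a constant, and $f$ is the inverse of the enthalpy. The function $u$ is defined in all of $\real^3$. For a polytrope with exponent $\gamma=1+\frac1n$, and for a white dwarf, respectively,
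\begin{equation}\label{eos}
f(u)=u^n,\qquad f(u)=(2u+u^2)^{3/2}.
\end{equation}
By a \emph{star} we mean a continuous, compactly supported solution $\rho\ge0$, $\rho\not\equiv0$, that is a nonincreasing function of $r$ and of $|z|$. The law $\omega$ is assumed continuous. We denote the equatorial and polar radii by $R$ and $L$, and the mass and the \emph{column density} by
$$M=\int_{\real^3}\rho\,dx,\qquad \Sigma=\int_\real\rho(0,0,z)\,dz.$$
Under uniform rotation $\omega\equiv\Omega\ge0$, a star is called \emph{regular} if $u_r<0$ on its equator $\{r=R,\ z=0\}$. Otherwise $\nabla u=0$ there, and the star is \emph{at break-up}.

Slowly rotating stars were constructed by perturbation, and hence with local uniqueness, by Lichtenstein \cite{Lic}, Heilig \cite{He}, Jang and Makino \cite{JM}, and Strauss and Wu \cite{SW1}. The recent turning point theory of \cite{CLW} is also developed along slowly rotating branches, and the uniqueness theorem of \cite{JS} concerns widely separated binaries. Variational solutions were found by Auchmuty and Beals \cite{AB} and Li \cite{Li}, and the size of uniformly rotating stars was estimated by Chanillo and Li \cite{CL}. Strauss and Wu \cite{SW2,SW3} used degree theory to obtain global connected sets of polytropes and white dwarfs, for laws $\omega$ that decay at infinity. The survey \cite{Wu} asks whether uniform rotation can be continued globally, and points out the difficulty of uniqueness. We know of no earlier result that excludes turning points or bifurcations for a rapidly rotating gaseous star. For an incompressible fluid both do occur \cite{Ch}.

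Our goal is to determine the structure of the solution set under uniform rotation. The main conclusion is as follows. A more complete version is Theorem \ref{thm: main}.

\begin{theorem}\label{thm: informal}
Let $\rho_0$ be a non-rotating polytrope with $\frac53\le\gamma\le2$, or a non-rotating white dwarf of sufficiently small mass. Among the regular uniformly rotating stars with the same column density as $\rho_0$, let $\K$ be the connected component of $\rho_0$.
\begin{itemize}
\item $\K$ is a single curve. It contains exactly one star for each $\Omega$ in an interval $[0,\Omega_*)$.
\item The mass is a strictly increasing function of $\Omega$ along $\K$.
\item The densities and supports are bounded along $\K$, and every limit point as $\Omega\to\Omega_*$ is a star at break-up.
\end{itemize}
If the mass is fixed instead, the component of $\rho_0$ is again a single curve ending at break-up, and it is parametrized by $\Sigma$.
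\end{theorem}

When $\gamma=2$ we can also compare stars that are far apart.

\begin{theorem}\label{thm: two}
Let $\gamma=2$. Two stars with the same rotation law and the same column density coincide in each of the following cases.
\begin{enumerate}
\item The law is arbitrary, $u_1\le0$ on $D_2\setminus D_1$, and $u_2\le0$ on $D_1\setminus D_2$.
\item The rotation is uniform and $|R_1^2-R_2^2|\le16$.
\end{enumerate}
\end{theorem}

The hypothesis in (1) is automatic if $\rho=f(u_+)$ holds in all of $\real^3$, which is the formulation of \cite{AB,SW2,SW3}. Since $R\ge\pi$ under uniform rotation, (2) gives uniqueness among all stars with $R\le5.08$. For comparison, the numerically computed radius at break-up is about $4.83$ \cite{Ja}.

These theorems do not settle the whole problem. Exponents $\gamma<\frac53$ and massive white dwarfs are not covered, and our bound on the mass of the white dwarf is not explicit. We consider only axisymmetric stars. In Theorem \ref{thm: informal} we do not rule out further curves that are disconnected from $\K$, although they too can have no turning points or branch points.

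The difficulty is that the linearized equation at a rapidly rotating star does not separate into ODEs. Our substitute is to multiply it by $r^{-1}\pa_r$ of the perturbed potential. The idea is borrowed from the Hamiltonian identities of Cabr\'e and Sol\`a-Morales \cite{CS} and Frank, Lenzmann and Silvestre \cite{FLS} for the fractional Laplacian. Because $f$ is convex, the only term of the wrong sign lives on the axis. For $\gamma=2$ it is controlled by Poincar\'e's inequality, provided $\Sigma$ is fixed. For $\gamma<2$ there is a deficit, which we recover from a lower bound on $-u_r$ valid at every speed.

Section 2 collects qualitative properties of stars. The lower bound is proven in Section 3. In Section 4 we prove the monotonicity of the mass, which contains the nondegeneracy. The curves are constructed in Section 5, and Theorem \ref{thm: two} is proven in Section 6.

\section{Preliminaries}
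Throughout, $f$ is given by \eqref{eos} with $1\le n\le\frac32$, and $\nu=n-1$. We write axisymmetric functions in the variables $(r,z)$. Since $u$ is $C^1$ and vanishes on $\pa D$, the density is Lipschitz and
$$\nabla\rho=V\nabla u\ \text{ a.e.},\qquad V=f'(u)\,1_D.$$
Hence $U\in C^2\cap W^{3,p}_{loc}$ for all $p<\infty$. Because $f$ is convex, $V$ is nonincreasing in $r$ and $|z|$. We define the continuous functions
$$\Psi=-\frac{U_r}{2r},\qquad q=-\frac{U_z}{2z}.$$

Let $a=u(0)$. For white dwarfs we always assume $a\le1$. Replacing $u$ by $a^{-1}u(\sqrt{a/f(a)}\,x)$ and $f$ by $f(a\,\cdot)/f(a)$, we obtain a star with $u(0)=\rho(0)=1$, which we call \emph{normalized}. The polytropic law is unchanged, while the white dwarf law becomes
\begin{equation}\label{fa}
f_a(u)=u^{3/2}\Big(\frac{2+au}{2+a}\Big)^{3/2}.
\end{equation}
In all cases the normalized law satisfies $f(u)\ge\frac12u^{3/2}$ and $f'\le3$ on $[0,1]$.

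\begin{lemma}\label{lem: shape}
Every star satisfies $0\le\Psi\le q$ and $q>0$, and $\Psi$ is nonincreasing in $|z|$. Moreover $D\subset B_R$. A non-rotating star is radial.
\end{lemma}
\begin{proof}
In $\{z>0\}$ the function $P=-U_z$ satisfies $-\Delta P=-\rho_z=VP$. It is superharmonic and vanishes on the boundary and at infinity. Thus $P>0$, and $q>0$ by Hopf's lemma. In the same way $\Psi\ge0$.

We claim a maximum principle in each quadrant $Q_\tau=\{x_1>\tau,\ z>0\}$. Let $w$ be $C^1$ and tend to zero at infinity, with $\nabla w\in L^2$, $w=0$ on $\pa Q_\tau$, and $-\Delta w\ge Vw$ in $Q_\tau$. Then $w\ge0$. Indeed, for Lipschitz $\chi$ with compact support in $\{z>0\}$,
$$\int\big(|\nabla\chi|^2-V\chi^2\big)=\int P^2|\nabla(\chi/P)|^2 .$$
Apply this to $(w_--\ep)_+$, where $w_-=\max(-w,0)1_{Q_\tau}$, and let $\ep\to0$. The limit of the left side is nonpositive. So $w_-/P$ is constant in $\{z>0\}$, and the constant is zero.

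First take $w=zU_{x_1}-x_1U_z$ and $\tau=0$. Since $-\Delta w=V(w+x_1z\,\omega^2)$, we get $w\ge0$, which means $\Psi\le q$. If $\omega=0$ the same applies to $-w$, so $U$ is radial. In general $u$ does not decrease as one moves along a sphere toward the equatorial plane. Such a path cannot leave $D$, so $D\subset B_R$.

Next take $w=P(2\tau-x_1,x_2,z)-P(x)$ with $\tau>0$. The monotonicity of $V$ gives $-\Delta w\ge Vw$. Hence $P_r\le0$, that is, $U_{rz}\ge0$ for $z>0$.
\end{proof}

On the axis we write $'$ for $\pa_z$ and put $\tilde\rho(z)=\frac1z\int_0^z\rho$. There $u'=-2qz$ and $u''=4\Psi-\rho$. Lemma \ref{lem: shape} therefore gives, for $z>0$,
\begin{equation}\label{axis}
-(zu)''\ge z\rho,\qquad 2q+4\Psi\le\tilde\rho .
\end{equation}

From here through Section 5 the rotation is uniform. We put
$$\lambda=\tfrac12\Omega^2,\qquad \psi=\Psi-\lambda=-\frac{u_r}{2r},$$
so that $u=U+\lambda r^2+\alpha$ and $\psi\ge0$ on $\overline D$. As in the theory of vortex rings \cite{AF}, we may regard $r$ as $|y|$ with $y\in\real^4$. Let $\Delta_5=\pa_r^2+\frac3r\pa_r+\pa_z^2$. Differentiating $-\Delta U=\rho$, we get
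\begin{equation}\label{five}
-\Delta_5\Psi=-\frac{\rho_r}{2r}=V\psi=V(\Psi-\lambda)_+,\qquad \Delta_5u=4\lambda-\rho-4\psi .
\end{equation}
The axis is removable since $\Psi$ is bounded. So $\Psi$ is the convolution in $\real^5$ of $V\psi$ with $(8\pi^2|\cdot|^3)^{-1}$.

\begin{lemma}\label{lem: convex}
We have $\Psi_r<0$ for $r>0$. Thus for each $z$, the function $u$ is strictly convex in $r^2$ and $\rho$ is convex in $r^2$. Furthermore $\psi>0$ on $\overline D$, except possibly on the equator.
\end{lemma}
\begin{proof}
We move planes \cite{GNN,BN} in $\real^5$. For $\tau>0$ let $w$ be the reflection of $\Psi$ in $\{y_1=\tau\}$, minus $\Psi$, on $\{y_1>\tau\}$. By \eqref{five} and the monotonicity of $V$ we have $-\Delta_5w\ge-Vw_-$. By Sobolev's inequality,
$$\|\nabla w_-\|_2^2\le\int Vw_-^2\le C\,\big|\{w<0,\ V>0\}\big|^{2/5}\,\|\nabla w_-\|_2^2 .$$
So $w\ge0$ whenever this measure is small, in particular for $\tau\ge R$. If $w\ge0$, then $w$ is superharmonic. It is not identically zero, because $\Psi$ is even in $y_1$ and not periodic. Hence $w>0$, and the measure is small for nearby $\tau$. By connectedness $w>0$ for all $\tau>0$, and Hopf's lemma gives $\Psi_r<0$.

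Now let $\psi=0$ at $(r,z)\in\overline D$. At $(r',z)$ with $r'>r$ we have $\psi<0$ and $u>0$. These points lie outside $\overline D$, so $(r,z)\in\pa D$. If $z\ne0$, then $u_z\ne0$, so $\{u>0\}$ is connected in a small neighborhood of $(r,z)$. There it meets $D$ but not $\pa D$, so it lies in $D$. This contradiction shows that $z=0$ and $r=R$.
\end{proof}

\begin{lemma}\label{lem: size}
We have $R\le12L$ and
\begin{equation}\label{edge}
U(R,0)\le\frac{32}{9\pi}\,\frac{M}{4\pi R}.
\end{equation}
For normalized stars, $R$, $L$, $\lambda$ and the Lipschitz constant of $\rho$ are bounded by a universal constant.
\end{lemma}
\begin{proof}
By convexity, $\rho$ is a superposition of horizontal discs with surface densities proportional to $(d^2-r^2)_+$, where $d\le R$. Consider one such disc of mass $4\pi$. Its potential and its radial attraction at the point $e=(R,0,0)$ increase if we move it to the plane $z=0$. They increase again if we dilate it to radius $R$, because $|e-x|^{-1}$ and $(R-x_1)|e-x|^{-3}$ are subharmonic in the planar disc $\{r<R\}$. In polar coordinates about $e$, the resulting values are found to be $\frac{32}{9\pi R}$ and $\frac{16}{3\pi R^2}$. This proves \eqref{edge}, and also
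$$\lambda R^2\le\tfrac12R\,|U_r(R,0)|\le\frac{8}{3\pi}\,\frac M{4\pi R}.$$
The potential of the disc at the pole decreases under the dilation. The dilated disc has potential $\frac8{3R}$ at its center, and attraction at most $4/R^2$ along the axis. Therefore $U(0,L)\ge(\frac83-\frac{8L}R)\frac M{4\pi R}$. Since $U(0,L)=U(R,0)+\lambda R^2$, we get $\frac83-\frac{8L}R\le\frac{56}{9\pi}$, whence $R\le12L$.

Let the star be normalized, with $L>2$. On the axis $u''\ge-1$, so $u(1)\ge\frac12$. By \eqref{axis}, $zu$ is concave, so $u\ge1/(2L)$ on $[1,L/2]$. On this interval $-(zu)''\ge\frac12(2L)^{-1/2}zu$. Sturm's theorem gives $(L/2-1)^2\le2\pi^2(2L)^{1/2}$, which bounds $L$. Finally $\lambda\le\Psi(0)\le\frac14$, and the Lipschitz bound follows from $\nabla\rho=V\nabla u$.
\end{proof}

In the original units it follows that, with universal constants,
\begin{equation}\label{scale}
\Sigma\asymp\sqrt{af(a)},\qquad M\asymp\sqrt{a^3/f(a)},\qquad R\asymp\sqrt{a/f(a)} .
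\end{equation}
Moreover, any sequence of stars for which $a$ stays in a compact subset of $(0,\infty)$ has a subsequence along which $\rho$ converges uniformly, $u$ converges in $C^2_{loc}$, and the limit is a star.

\section{A Lower Bound on the Effective Gravity}
In this section the star is a normalized polytrope. It may be at break-up. Our goal is the following estimate, which contains no restriction on $\lambda$.

\begin{prop}\label{prop: lower}
If $0<\nu\le\frac12$, then $\psi\ge cu$ in $D$, where $c=\dfrac{121\,\nu}{900+240\,\nu}$.
\end{prop}

By convexity $u\le(R^2-r^2)\psi$ in $D$. Together with Lemma \ref{lem: convex}, this shows that $\psi/u\to\infty$ at $\pa D$. So $b=\inf_D\psi/u$ is positive. We will show that if $b<c$, the star is very large and rotates very slowly, and that this is impossible.

\begin{lemma}\label{lem: barrier}
If $b<c$, then $\lambda\le9.5\,b^3<\frac1{500}$ and $\min_{\overline D}\Psi<\frac1{400}$.
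\end{lemma}
\begin{proof}
Let $B>b$, and let $A$ be either $0$ or $\min_{\overline D}\psi$. The function $g(u)=(A^n+B^nu^n)^{1/n}$ is convex, and $g'=B^nV/(ng^\nu)$. The infimum $\theta$ of $\psi/g(u)$ is less than $1$, while the lower limit of this ratio at $\pa D$ is at least $1$. So $\theta$ is positive and is attained in $D$. At that point $\Delta_5(\psi-\theta g(u))\ge0$, and \eqref{five} yields
$$Vg\le g'\,(\rho+4\psi-4\lambda)\le g'\,(\rho+4g-4\lambda).$$
Because $B^n\rho=g^n-A^n$, this says that
$$A^n+4B^n\lambda\le4B^ng-\nu g^n\le4B^n\,T(B),\qquad T(B)=\frac\nu n\Big(\frac{4B^n}{n\nu}\Big)^{1/\nu},$$
where we have maximized over $g$. Similarly $4B^nA-A^n\le4B^n\nu^{1/\nu}T(B)$, and $\nu^{1/\nu}\le\frac14$. Letting $B\to b$, the two choices of $A$ give
$$\lambda\le T(b),\qquad \min_{\overline D}\Psi\le\tfrac54T(b).$$

It remains to estimate $T$. Since $n/\nu\ge3$, we have $T(b)/b^3\le T(c)/c^3$. With $k=1/\nu\ge2$, and using $4c/\nu<0.54$,
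$$\frac{T(c)}{c^3}=16k\Big(\frac k{k+1}\Big)^{k+1}\Big(\frac{4c}\nu\Big)^{k-2}\le16k\Big(\frac k{k+1}\Big)^{k+1}(0.54)^{k-2}.$$
The logarithmic derivative of the last expression is $\frac2k-\log(1+\frac1k)+\log0.54$. This is decreasing in $k$ and negative at $k=2$. So $T(b)\le\frac{256}{27}b^3\le9.5\,b^3$. As $b<c<0.0594$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem: mean}
Let $0\le\nu\le\frac12$. Then $R\ge\pi$, and $\Psi\ge(R^2+\pi^2)^{-3/2}$ in $D$. If $R\ge6.5$, then
\begin{equation}\label{lamR}
\lambda R^2\ge\frac12-\frac{2.44}R .
\end{equation}
\end{lemma}
\begin{proof}
Let a bar denote the mean over the sphere $|x|=t$. In $D$ we have $\Delta u=4\lambda-u^n\ge-u$. By Kato's inequality $w=u1_D$ satisfies $\Delta w+w\ge0$ in $\real^3$, so $(t\bar w)''+t\bar w\ge0$. Since $w(0)=1$, variation of constants gives $t\bar w\ge\sin t$ on $[0,\pi]$. By Jensen's inequality,
\begin{equation}\label{rhobar}
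\bar\rho(t)\ge\Big(\frac{\sin t}t\Big)^{3/2},\qquad0<t\le\pi .
\end{equation}
In particular $R\ge\pi$. We will need the two numbers
$$I_1=\int_0^\pi t^{-1/2}\sin^{3/2}t\,dt=1.51\ldots,\qquad I_2=\int_0^\pi t^{1/2}\sin^{3/2}t\,dt=2.14\ldots.$$

In the convolution formula for $\Psi$, we average over each sphere $|y|=r'$ and over the two heights $\pm z'$. The mean square distance to a point $x\in D$ is $|x|^2+r'^2+z'^2$, and $|x|\le R$. So Jensen's inequality gives
$$\Psi(x)\ge\frac18\int_\real\int_0^R\frac{r'^2\,|\rho_r(r',z')|}{(R^2+r'^2+z'^2)^{3/2}}\,dr'\,dz' .$$
The coefficient of $|\rho_r|$ increases with $r'$ on $[0,R]$. We may therefore replace $r'^2$ in it by $\min(r'^2,(\pi^2-z'^2)_+)$. Integrating by parts,
$$(R^2+\pi^2)^{3/2}\,\Psi(x)\ge\frac1{8\pi}\int_{B_\pi}\rho\,dx\ge\frac{I_2}2>1 .$$

Finally, by \eqref{edge} and $\frac{32}{9\pi}<1.132$,
$$1+\lambda R^2=U(0)-U(R,0)\ge\int_0^R\bar\rho\,H'(t)\,dt,\qquad H(t)=\frac{t^2}2-\frac{1.132\,t^3}{3R}.$$
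Let $R\ge6.5$. Then $H$ increases up to a point beyond $\pi$ and decreases afterward, and $H(R)>\pi^2/2>H(\pi)$. So $H\ge H(\pi)$ on $[\pi,R]$. Because $\bar\rho$ is nonincreasing, the integral over $[\pi,R]$ is nonnegative. By \eqref{rhobar}, the integral over $[0,\pi]$ is at least $I_1-1.132\,I_2/R$. This proves \eqref{lamR}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: lower}]
Suppose $b<c$. The two lemmas give $(R^2+\pi^2)^{3/2}>400$, so $R>6.5$. For $6.5\le R\le12$, \eqref{lamR} would imply $\lambda>\frac1{500}$. Hence
\begin{equation}\label{big}
R>12,\qquad\lambda R^2>0.296,\qquad bR\ge(\lambda R^3/9.5)^{1/3}>0.72 .
\end{equation}

We now work on the plane $z=0$. There $\Psi\le q$ means $u_{zz}\le u_r/r-2\lambda$, so that $(ru)_{rr}\ge r(6\lambda-\rho)$. At $r=R$ we have $ru=0$ and $(ru)_r\le0$. Integrating twice,
$$\frac R2\,u\Big(\frac R2,0\Big)\ge\int_{R/2}^R\Big(r-\frac R2\Big)\,r\,(6\lambda-\rho)\,dr .$$
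From $\psi\ge bu$ we get $\rho\le u\le e^{-br^2}$ for $r\le R$. Also
$$\int_{R/2}^\infty\Big(r-\frac R2\Big)re^{-br^2}dr=\frac1{2b}\int_{R/2}^\infty e^{-br^2}dr\le\frac{e^{-bR^2/4}}{2b^2R}.$$
Therefore
$$\frac58\lambda R^2\le\frac12e^{-bR^2/4}\Big(1+\frac1{(bR)^2}\Big).$$
By \eqref{big}, the left side exceeds $0.18$ and the right side is less than $0.17$. This contradiction shows that $b\ge c$.
\end{proof}

\section{Monotonicity of the Mass}
Suppose that $\lambda$, $\alpha$ and $u$ are varied at the rates $\ep$, $\beta$ and $\phi$, while $\Sigma$ is held fixed. The linearized problem is
\begin{equation}\label{lin}
\phi=G*(V\phi)+\ep r^2+\beta,\qquad\int_\real(V\phi)(0,z)\,dz=0,
\end{equation}
where $\phi$ is continuous, axisymmetric and even in $z$. The mass changes at the rate $\int V\phi\,dx$.

\begin{prop}\label{prop: mass}
There is $a_*\in(0,1)$ with the following property. Consider any uniformly rotating star that is either a polytrope with $1\le n\le\frac32$ or a white dwarf with $a<a_*$. If $\phi\not\equiv0$ solves \eqref{lin}, then
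$$\ep\int_{\real^3}V\phi\,dx>0 .$$
In particular, \eqref{lin} has only the trivial solution when $\ep=0$.
\end{prop}

The proof rests on an identity and on an inequality along the axis. Below, $\iint$ denotes integration over $r>0$, $z\in\real$ with respect to $dr\,dz$, without the usual weight $r$.

\begin{lemma}\label{lem: identity}
Let $\sigma$ be bounded, axisymmetric and compactly supported, and let $\Phi=G*\sigma$. Then
$$\frac12\int_\real\Phi_z(0,z)^2\,dz+\iint\Big(\frac{\Phi_r^2}r+\sigma\Phi_r\Big)=0 .$$
\end{lemma}
\begin{proof}
We have $\Phi\in C^1\cap W^{2,p}_{loc}$ and
$$-\sigma\Phi_r=\tfrac12\pa_r(\Phi_r^2-\Phi_z^2)+\pa_z(\Phi_r\Phi_z)+\Phi_r^2/r .$$
Integrate over $r>\delta$, using $\nabla\Phi=O(|x|^{-2})$. Then let $\delta\to0$, using $\Phi_r(0,z)=0$.
\end{proof}

\begin{lemma}\label{lem: poincare}
For a polytrope with $0\le\nu\le\frac12$, let $\mu=\frac1n(1+\frac4{15}\nu)$. Let $\phi\in C^1[0,L]$ satisfy $\int_0^LV\phi\,dz=0$, where $V$ is evaluated on the axis. Then
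$$\int_0^L\phi'^2\,dz\ge\mu\int_0^LV\phi^2\,dz .$$
\end{lemma}
\begin{proof}
For $0<z<L$ we introduce two variables, akin to Milne's homology variables:
$$v=-\frac{zu'}u,\qquad\xi=1-\frac\rho{\tilde\rho}.$$
Both are nonnegative, and both are $O(z^2)$ at the origin. By \eqref{axis} and $\Psi\le q$,
$$\rho-4\Psi\ge(1-\xi)(2q+4\Psi)-4\Psi\ge2q(1-3\xi).$$
Therefore
$$z\xi'=(1-\xi)(nv-\xi),\qquad zv'=v\Big(1+v+\frac{\rho-4\Psi}{2q}\Big)\ge v(2+v-3\xi).$$
The function $E=\frac n3v-\xi$ thus satisfies
$$(zE)'\ge\tfrac n3v^2-\xi^2\ge(\tfrac n3v+\xi)E .$$
By Gronwall's inequality $E\ge0$. That is, $(1-\frac n3v)\tilde\rho\le\rho$. Since $6q\le\tilde\rho+4(q-\Psi)$ by \eqref{axis}, we conclude that
\begin{equation}\label{qbound}
6q\,(1-\tfrac n3v)\le\rho+4(q-\Psi).
\end{equation}

Now let $F=zu^m$ with $m=1+\frac35\nu$. Then $m(n-m)\ge n\nu/3$ and $m-\nu/3=n\mu$. A direct calculation, followed by \eqref{qbound}, gives
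\begin{align*}
-n\Big(\frac{F'}V\Big)'&=zu^{m-n}\Big[m\rho+4m(q-\Psi)-2q\big(\nu-m(n-m)v\big)\Big]\\
&\ge zu^{m-n}\Big(m-\frac\nu3\Big)\big(\rho+4(q-\Psi)\big)\ \ge\ n\mu F .
\end{align*}
Let $W(z)=\int_0^zV\phi$. Then
$$\frac{W'^2}V-\mu W^2\ge\frac{F^2}V\Big[\Big(\frac WF\Big)'\Big]^2+\Big(\frac{W^2F'}{VF}\Big)' .$$
The last term integrates to zero. Indeed, $W=O(z)$ at $0$, while at $L$ the function $u$ has a simple zero and $W=O((L-z)^n)$. So $\mu\int W^2\le\int V\phi^2$. Applying the Cauchy-Schwarz inequality to $\int V\phi^2=-\int W\phi'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: mass}]
We may assume that the star is normalized. First let it be a polytrope. Put $\sigma=V\phi$ and $\Phi=G*\sigma$. In Lemma \ref{lem: identity} we split
$$\sigma\Phi_r=(1-\mu)\sigma\Phi_r+\mu V\phi\phi_r-2\mu\ep r\sigma .$$
We complete the square in the first term and integrate the second by parts in $r$. The result is
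\begin{equation}\label{key}
\begin{split}
\frac{\mu\ep}\pi\int_{\real^3}\sigma\,dx={}&\frac12\int_\real(\phi_z^2-\mu V\phi^2)(0,z)\,dz+\iint\frac1r\Big(\Phi_r+\frac{1-\mu}2r\sigma\Big)^2\\
&+\iint\Big(-\frac\mu2V_r-\frac{(1-\mu)^2}4rV^2\Big)\phi^2 .
\end{split}
\end{equation}
The first term on the right is nonnegative by Lemma \ref{lem: poincare}. Note also that $\sigma\not\equiv0$. Otherwise $\phi=\ep r^2+\beta$ would vanish in $D$, and hence everywhere.

If $n=1$, then $\mu=1$ and $-V_r$ is a nonnegative measure. The third term is nonnegative and the second is positive. If $n>1$, then Proposition \ref{prop: lower} and $u<1$ give, in $D$ off the axis,
$$-\frac\mu2V_r=\mu n\nu\,r\,u^{\nu-1}\psi\ge\mu n\nu c\,r\,u^\nu>\frac{\mu\nu c}n\,rV^2=\frac{(1-\mu)^2}4\,rV^2 .$$
The last equality is the reason for our choice of $c$. So the third term is positive. In both cases \eqref{key} is positive.

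Suppose the assertion fails for a sequence of normalized white dwarfs with $a_j\to0$ and solutions $(\phi_j,\ep_j,\beta_j)$. By Lemma \ref{lem: size} and \eqref{fa}, the supports lie in a fixed ball, and a subsequence of the densities converges uniformly to a polytrope with $n=\frac32$. Then $V_j\to V$ uniformly. Scale $\phi_j$ so that its supremum norm on the ball is $1$. The functions $G*(V_j\phi_j)$ are bounded in $C^1$, so $\ep_j$ and $\beta_j$ are bounded. A further subsequence converges to a solution $\phi\not\equiv0$ of \eqref{lin} with $\ep\int V\phi\,dx\le0$. This contradicts the polytropic case, which did not require the star to be regular.
\end{proof}

\section{The Curve of Rotating Stars}
Fix one of the equations of state \eqref{eos}, with $1\le n\le\frac32$. Let $\St$ be the set of pairs $(\rho,\lambda)$ such that $\rho$ is a regular star with $\Omega^2=2\lambda$. For white dwarfs we also require $a<a_*$. We give $\St$ the topology of $L^\infty(\real^3)\times\real$. The following theorem contains Theorem \ref{thm: informal}.

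\begin{theorem}\label{thm: main}
The set $\St$ is a two-dimensional $C^1$ manifold with boundary $\{\lambda=0\}$. Near each of its points $(\lambda,\Sigma)$ are coordinates, and $\pa M/\pa\lambda>0$. Let $\rho_0$ be a non-rotating star, of sufficiently small mass in the case of a white dwarf.
\begin{enumerate}
\item The component of $\rho_0$ in $\St\cap\{\Sigma=\Sigma(\rho_0)\}$ is mapped homeomorphically by $\lambda$ onto a bounded interval $[0,\lambda_*)$.
\item The component of $\rho_0$ in $\St\cap\{M=M(\rho_0)\}$ is mapped homeomorphically by $\Sigma$ onto a bounded half-open interval.
\item On both curves the densities and supports are bounded. Every sequence that tends to the open end of either curve has a subsequence converging uniformly to a star at break-up.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the local statement. Let $(\rho_1,\lambda_1)\in\St$. By Lemmas \ref{lem: shape} and \ref{lem: convex}, $\psi_1$ and $q_1$ are positive on $\overline{D_1}$. They remain positive on the closure of $N=(1+\eta)D_1$ if $\eta>0$ is small. So $u_1$ decreases strictly along rays in $N$, and $u_1<0$ on $\pa N$. Let $X$ be the space of functions in $C^1(\overline N)$ that are axisymmetric and even in $z$. For $u\in X$ near $u_1$, define
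$$\F(u,\alpha;\lambda,\Sigma)=\Big(u-G*\rho-\lambda r^2-\alpha,\ \int_\real\rho(0,z)\,dz-\Sigma\Big),\qquad\rho=1_Nf(u_+).$$
The map $u\mapsto\rho$ is $C^1$ into $L^4(N)$, and likewise for its restriction to the axis. When $n=1$ this holds because $0$ is a regular value of $u$ and of its restriction. Convolution with $G$ is compact from $L^4(N)$ to $C^1(\overline N)$. So $\F$ is $C^1$, and $\pa\F/\pa(u,\alpha)$ is a compact perturbation of the identity of $X\times\real$. An element of its kernel at $u_1$ extends to a solution of \eqref{lin} with $\ep=0$. By Proposition \ref{prop: mass} the kernel is trivial. The implicit function theorem now provides a locally unique solution $(u,\alpha)$, which is a $C^1$ function of $(\lambda,\Sigma)$.

The corresponding densities are uniformly Lipschitz and uniformly close to $\rho_1$. Hence $u$ is close to $u_1$ in $C^2$, and $\psi,q>0$ on $\overline N$. So for $\lambda\ge0$ these solutions belong to $\St$. Conversely, consider a point of $\St$ close to $(\rho_1,\lambda_1)$. By Lemma \ref{lem: size}, its $u$ is close to $u_1$ in $C^2(\overline N)$. Thus $u$ is negative on $\pa N$ and decreases along rays in $N$. It follows that $\rho=1_Nf(u_+)$, so this star is one of the solutions just found. Therefore $(\lambda,\Sigma)$ are coordinates. The function $\phi=\pa u/\pa\lambda$ solves \eqref{lin} with $\ep=1$, and so $\pa M/\pa\lambda>0$.

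We turn to the global statements. Non-rotating stars are radial, so they are parametrized by $a$. Their mass satisfies $M'(a)>0$ for all $a$. For polytropes this follows by scaling, and for white dwarfs it is \cite[Lemma 3.1]{SW3}. In particular, the level set $\{M=M(\rho_0)\}$ meets the boundary of $\St$ only at $\rho_0$, and does so transversally.

Each of the two components is thus a connected one-dimensional manifold with $\rho_0$ as an endpoint. On the first, $\lambda$ is everywhere a local coordinate. On the second $\Sigma$ is one, because $\pa M/\pa\lambda\ne0$. A continuous, locally injective function on an interval is strictly monotone. Neither curve has a second endpoint, since that would be another point with $\lambda=0$. So the parameter ranges over a half-open interval.

By \eqref{scale}, $a$ is comparable to its value at $\rho_0$ along both curves. For a white dwarf of small mass it therefore stays below $a_*/2$. The bounds and the existence of convergent subsequences follow from Lemma \ref{lem: size}. Suppose that a limit at the open end were regular. Then it would lie in $\St$, and hence on the curve, because components are closed. But its parameter is the omitted end of the interval. So the limit is at break-up.
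\end{proof}

\section{Pure Power $2$ under Arbitrary Rotation}
In this section $f(u)=u$. We apply Lemma \ref{lem: identity} directly to the difference of two stars. Case (1) of Theorem \ref{thm: two} is contained in the following nonlinear version of Proposition \ref{prop: mass}.

\begin{prop}\label{prop: two}
Let $\rho_1\ne\rho_2$ be stars with rotation laws $\omega_1,\omega_2$ and with the same column density. Assume that $u_1\le0$ on $D_2\setminus D_1$ and $u_2\le0$ on $D_1\setminus D_2$. Then
$$\int_{\real^3}(\omega_1^2-\omega_2^2)(\rho_1-\rho_2)\,dx>0 .$$
\end{prop}
\begin{proof}
Let $\sigma=\rho_1-\rho_2$, $\phi=u_1-u_2$ and $\Phi=G*\sigma$. Then $\phi_r=\Phi_r+r(\omega_1^2-\omega_2^2)$. At a given height $z$ the two stars occupy intervals $[0,r_1)$ and $[0,r_2)$, which may be empty. Say $r_1\le r_2$. Then $\phi=\sigma$ for $r<r_1$, while $\phi=\sigma+u_1$ and $\sigma_r=|\pa_r\rho_2|$ for $r_1<r<r_2$. Integrating by parts,
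$$\int_0^\infty\sigma\phi_r\,dr=\big(\tfrac12\sigma^2-\sigma\phi\big)(0,z)-e(z),\qquad e(z)=\int_{r_1}^{r_2}|\pa_r\rho_2|\,u_1\,dr .$$
If $r_2<r_1$, the indices are exchanged in the definition of $e$.

By \eqref{axis} and Sturm's theorem, both polar radii are at most $\pi$. On the axis we have $\int_0^\pi\sigma\,dz=0$. So Poincar\'e's inequality on $(0,\pi)$ gives
$$\int_0^\pi\sigma\phi\,dz\le\|\sigma\|_2\|\phi_z\|_2\le\frac12\int_0^\pi(\sigma^2+\phi_z^2)\,dz .$$
Combining these facts with Lemma \ref{lem: identity}, we obtain
\begin{equation}\label{nonlin}
\frac1{2\pi}\int_{\real^3}(\omega_1^2-\omega_2^2)\,\sigma\,dx\ge\int_\real\Big(\int_0^\infty\frac{\Phi_r^2}r\,dr-e(z)\Big)dz .
\end{equation}
So far the sign hypothesis has not been used. It gives $e\le0$. Since $\Phi_r\not\equiv0$, the right side is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: two}, case (2)]
The left side of \eqref{nonlin} vanishes, and $\Phi_r=\phi_r$. Fix a height $z$, say with $r_1\le r_2$, and use the variable $s=r^2$. By Lemma \ref{lem: convex}, $u_1$ is strictly convex in $s$. It is nonpositive at $s=r_1^2$, and also at $s=R_1^2$ because it decreases in $|z|$.

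If $e(z)>0$, then $A=u_1(r_2,z)$ must be positive. Let $s_0$ be the last zero of $u_1$ before $r_2^2$. Then $s_0\ge R_1^2$, so $\ell=r_2^2-s_0\le16$. Let $B>0$ be the value of $\rho_2$ at $s_0$. By the convexity of $u_1$ and of $\rho_2$,
$$e(z)<\frac A\ell\int_{s_0}^{r_2^2}|\pa_s\rho_2|\,(s-s_0)\,ds=\frac A\ell\int_{s_0}^{r_2^2}\rho_2\,ds\le\frac{AB}2 .$$
On the same interval $\phi$ goes from $-B$ to $A$. Hence
$$\int_0^\infty\frac{\Phi_r^2}r\,dr=2\int_0^\infty\phi_s^2\,ds\ge\frac{2(A+B)^2}\ell\ge\frac{AB}2 .$$
Thus the integrand on the right of \eqref{nonlin} is positive wherever $e>0$, and it is nonnegative elsewhere. So $e\le0$ almost everywhere. Now \eqref{nonlin} forces $\Phi_r\equiv0$. Hence $\Phi=0$ and $\rho_1=\rho_2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} C.~J. Amick and L.~E. Fraenkel, The uniqueness of Hill's spherical vortex, \emph{Arch. Rational Mech. Anal.} 92 (1986), 91--119.
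\bibitem{AB} J.~F.~G. Auchmuty and R.~Beals, Variational solutions of some nonlinear free boundary problems, \emph{Arch. Rational Mech. Anal.} 43 (1971), 255--271.
\bibitem{BN} H.~Berestycki and L.~Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.
\bibitem{CS} X.~Cabr\'e and J.~Sol\`a-Morales, Layer solutions in a half-space for boundary reactions, \emph{Comm. Pure Appl. Math.} 58 (2005), 1678--1732.
\bibitem{Ch} S.~Chandrasekhar, \emph{Ellipsoidal Figures of Equilibrium}, Yale University Press, 1969.
\bibitem{CL} S.~Chanillo and Y.~Y. Li, On diameters of uniformly rotating stars, \emph{Comm. Math. Phys.} 166 (1994), 417--430.
\bibitem{CLW} M.~Cheng, Z.~Lin and Y.~Wang, Secular instability and the turning-point principle for rigidly rotating viscous stars, arXiv:2609.10098.
\bibitem{FLS} R.~L. Frank, E.~Lenzmann and L.~Silvestre, Uniqueness of radial solutions for the fractional Laplacian, \emph{Comm. Pure Appl. Math.} 69 (2016), 1671--1726.
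\bibitem{GNN} B.~Gidas, W.-M. Ni and L.~Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.
\bibitem{He} U.~Heilig, On Lichtenstein's analysis of rotating Newtonian stars, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 60 (1994), 457--487.
\bibitem{Ja} R.~A. James, The structure and stability of rotating gas masses, \emph{Astrophys. J.} 140 (1964), 552--582.
\bibitem{JM} J.~Jang and T.~Makino, On slowly rotating axisymmetric solutions of the Euler-Poisson equations, \emph{Arch. Rational Mech. Anal.} 225 (2017), 873--900.
\bibitem{JS} J.~Jang and J.~Seok, On uniformly rotating binary stars and galaxies, \emph{Arch. Rational Mech. Anal.} 244 (2022), 443--499.
\bibitem{Je} J.~H. Jeans, \emph{Problems of Cosmogony and Stellar Dynamics}, Cambridge University Press, 1919.
\bibitem{Li} Y.~Y. Li, On uniformly rotating stars, \emph{Arch. Rational Mech. Anal.} 115 (1991), 367--393.
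\bibitem{Lic} L.~Lichtenstein, Untersuchungen \"uber die Gleichgewichtsfiguren rotierender Fl\"ussigkeiten, deren Teilchen einander nach dem Newtonschen Gesetze anziehen, \emph{Math. Z.} 36 (1933), 481--562.
\bibitem{SW1} W.~A. Strauss and Y.~Wu, Steady states of rotating stars and galaxies, \emph{SIAM J. Math. Anal.} 49 (2017), 4865--4914.
\bibitem{SW2} W.~A. Strauss and Y.~Wu, Rapidly rotating stars, \emph{Comm. Math. Phys.} 368 (2019), 701--721.
\bibitem{SW3} W.~A. Strauss and Y.~Wu, Rapidly rotating white dwarfs, \emph{Nonlinearity} 33 (2020), 4783--4798.
\bibitem{Wu} Y.~Wu, Global continuation and the theory of rotating stars, arXiv:2306.11178.
\end{thebibliography}

\end{document}
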